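\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\ay}{\langle y\rangle}
\newcommand{\Ag}{\mathcal A}
\newcommand{\Bg}{\mathcal B}
\newcommand{\Dg}{\mathcal D}
\newcommand{\Eg}{\mathcal E}
\newcommand{\Ng}{\mathcal N}
\newcommand{\Og}{\mathcal O}
\newcommand{\Rg}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Wave operators for $\Delta^2+V$ on $\R^4$]
{A short proof of the $L^p$-boundedness of wave operators for fourth order Schr\"odinger operators on $\R^4$}
\author{Claude}
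\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Galtbayar and Yajima on the $L^p$-boundedness of the wave operators for $\Delta^2+V$ on $\R^4$. The generalized eigenfunctions are treated as Fourier multipliers, and all kinds of zero energy singularities are handled by inverting one finite matrix. The proof needs less decay of $V$ than the original one, and it determines all $p\in(1,\infty)$ for which the wave operators are bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_0=\Delta^2$ and $H=H_0+V$ in $L^2(\R^4)$, where $V$ is real and, with $\ax=(1+|x|^2)^{1/2}$,
\begin{equation}\label{V}
\ax^8V\in(L^1\cap L^q)(\R^4)\quad\text{for some }q>1.
\end{equation}
We assume \eqref{V} throughout. The operator $H$ is the form sum with form domain $H^2(\R^4)$, and the wave operators
\[
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
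\]
exist (\cite{Ku}). We say that they are bounded in $L^p$ if $\|W_\pm u\|_p\le C\|u\|_p$ for $u\in L^2\cap L^p$. Since $f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*$, such bounds carry estimates for functions of $H_0$ over to the continuous part of $H$.

The admissible $p$ are determined by the space $\Ng_\infty$ of real bounded distributional solutions of $(\Delta^2+V)\ph=0$. The following lemma is known (\cite{GT,GY}); we prove it in \S5.

\begin{lemma}\label{lem:asym}
The space $\Ng_\infty$ has finite dimension. For each $\ph\in\Ng_\infty$ there are $a\in\R$, $\mathbf b\in\R^4$ and a real symmetric matrix $A$ such that
\[
\ph(x)=-a+\frac{\mathbf b\cdot x}{|x|^2}+\frac{Ax\cdot x}{|x|^4}+O(|x|^{-3})\qquad(|x|\to\infty).
\]
\end{lemma}

A non-zero $\ph\in\Ng_\infty$ is an s-, p- or d-wave resonance according as the first non-zero member of $(a,\mathbf b,A)$ is $a$, $\mathbf b$ or $A$. If all three vanish, $\ph$ is a zero energy eigenfunction.

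\begin{theorem}\label{thm:main}
Assume \eqref{V} and that $H$ has no positive eigenvalues.
\begin{enumerate}
\item If every non-zero element of $\Ng_\infty$ is an s-wave resonance, in particular if $\Ng_\infty=\{0\}$, then $W_\pm$ are bounded in $L^p$ for $1<p<\infty$.
\item If there are p-wave resonances, but neither d-wave resonances nor zero energy eigenfunctions, then $W_\pm$ are bounded in $L^p$ for $1<p<4$ and unbounded for $4\le p\le\infty$.
\item If there are d-wave resonances, then $W_\pm$ are bounded in $L^p$ for $1<p\le2$.
\item If there are no d-wave resonances, then $W_\pm$ are bounded in $L^p$ for $1<p<4$.
\end{enumerate}
\end{theorem}

This is the main theorem of Galtbayar and Yajima \cite[Theorem 1.5]{GY}. They assume $\langle\log|x|\rangle^2\ax^kV\in L^1\cap L^q$ with $k=8,12,16,16$ in the four cases, and each of these conditions implies \eqref{V}. A few additional lines settle the remaining exponents.

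\begin{theorem}\label{thm:sharp}
Let the assumptions be those of Theorem \ref{thm:main}.
\begin{enumerate}
\item If there are d-wave resonances, then $W_\pm$ are unbounded in $L^p$ for $2<p\le\infty$.
\item Suppose there are no d-wave resonances. If there is a p-wave resonance, or a zero energy eigenfunction $\ph$ with $\int x^\nu V\ph\,dx\ne0$ for some $|\nu|=3$, then $W_\pm$ are unbounded in $L^p$ for $4\le p\le\infty$. Otherwise they are bounded for $1<p<\infty$.
\end{enumerate}
\end{theorem}

The $L^p$ theory of wave operators of higher order began with Goldberg and Green \cite{GG} for $\Delta^2+V$ on $\R^3$ and Erdo\u gan and Green \cite{EG} for $(-\Delta)^m+V$ on $\R^n$, $n>2m$. After \cite{GY}, Cheng, Soffer, Wu and Yao \cite{C1,C2} treated all threshold singularities for $n\le4m$, for bounded potentials with pointwise decay, starting from full expansions of the resolvent. For such potentials \cite{C2} contains Theorem \ref{thm:sharp}\,(1), which was conjectured in \cite{GY}, and the unboundedness for $p>4$ caused by p-wave resonances. The theorems stated there do not include the endpoint $p=4$ of Theorem \ref{thm:main}\,(2), and give only $1<p\le2$ when zero is an eigenvalue. Moment conditions like the one in Theorem \ref{thm:sharp}\,(2) occur for related operators in \cite{MWY,Ya}.

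We now describe the proof and the plan of the paper. As $W_+u=\overline{W_-\bar u}$, we consider only $W_-$. In \S2 we express $W_-$ through the generalized eigenfunctions $\psi(y,\eta)$ of $H$. The rest has three steps.

In \S3 we show that, formally,
\[
W_-u(x)=u(x)-\int V(y)\,\big(K_0\,\psi(y,D)u\big)(x-y)\,dy,
\]
where $K_0$ is a Cauchy integral in the variable $|x|^4$. So we have to estimate the scalar multipliers $\psi(y,\cdot)$. The operator $K_s=|D|^sK_0|D|^{-s}$ is an explicit average of dilations and is bounded in $L^p$ for $sp<4$. This one fact accounts for both critical exponents, $4$ and $2$, and no pointwise kernel estimates are needed.

In \S4 we show that at sufficiently high energy the Born series of $\psi(y,\cdot)$ converges in the multiplier norm, whatever the size of $V$. No remainder has to be estimated.

In \S\S5--6 we make the coefficient of $\log|\eta|$ in the Lippmann--Schwinger equation a separate unknown. The equation then has a limit at $\eta=0$, whose null space is the complexification of $\Ng_\infty$. One Lyapunov--Schmidt reduction gives
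\[
\psi(y,\eta)=(\text{a Mikhlin multiplier})+\sum_jc_j(\eta)\ph_j(y),\qquad\ph_j\in\Ng_\infty .
\]
The $c_j$ solve a finite linear system whose matrix, after rescaling, tends to a direct sum of multiples of Gram matrices. This replaces the nested applications of the Jensen--Nenciu lemma \cite{JN} in \cite{GY}. The theorems are read off from the sizes of the $c_j$ in \S7.

Several ingredients come from earlier work. From \cite{GY} we take the superposition of translates of $K_0$ and its link with the Hilbert transform, the use of Peral's theorem on the Born terms, and the use of the Hausdorff--Young inequality for negative results. Rescaling a threshold matrix block by block also underlies the expansions used in \cite{C1}. Dilations appear in the $L^2$ theory of wave operators in \cite{RT}, and summing the Born series in a Banach algebra is in the spirit of \cite{Be}. No result of these papers is used in the proofs.

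\subsection*{Notation and classical results}
We put $\hat u(\xi)=(2\pi)^{-2}\int e^{-ix\xi}u(x)dx$ and $e_\eta(x)=e^{ix\eta}$. The space $\Dg_*=\{u:\hat u\in C_0^\infty(\R^4\setminus\{0\})\}$ is dense in $L^2\cap L^p$ for $1<p<\infty$, so it suffices to prove bounds on $\Dg_*$. Fix a radial $\chi\in C_0^\infty(\R^4)$ with $\chi=1$ for $|\eta|\le1$ and $\chi=0$ for $|\eta|\ge2$, and let $\chi_{\le r}=\chi(\cdot/r)$, $\chi_{\ge r}=1-\chi_{\le r}$. The norm of the Fourier multiplier $\mu(D)$ in $L^p(\R^4)$ is denoted by $\|\mu\|_{[p]}$. It is submultiplicative and invariant under dilations, and $\|e_y\|_{[p]}=1$. For $1<p<\infty$ we use the following three theorems.
\begin{enumerate}
\item[(M)] (Mikhlin, \cite[Ch.~IV, \S3]{St}.) If $\mu\in C^3(\R^4\setminus\{0\})$, then
\[
\|\mu\|_{[p]}\le C_p\max_{|\nu|\le3}\sup_\eta|\eta|^{|\nu|}|\partial^\nu\mu(\eta)|.
\]
\item[(R)] (M.~Riesz, Hardy--Littlewood, \cite[Ch.~VI, \S1]{SW}.) If $h\in L^p(\R)$, the function $\rho\mapsto\sup_{r>0}|\int h(\sigma)(\sigma-\rho-ir)^{-1}d\sigma|$ has $L^p(\R)$-norm at most $C_p\|h\|_p$.
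\item[(P)] (Peral, \cite{Pe}.) If $s>3|1/p-1/2|$, then $\|e^{i|\eta|}|\eta|^{-s}\chi_{\ge1}\|_{[p]}<\infty$.
\end{enumerate}

For a function $h(\eta)$ with values in a Banach space, $h=\Og(\sigma(\lam))$ means that $h$ is of class $C^3$ and
\[
\|\partial^\nu h(\eta)\|\le C\lam^{-|\nu|}\sigma(\lam),\qquad|\nu|\le3,\quad0<\lam=|\eta|<\lam_0,
\]
for some small $\lam_0>0$. If $h$ depends only on $\lam$, it is enough to bound $(\lam\partial_\lam)^lh$ by $C\sigma$ for $l\le3$. Leibniz' rule gives $\Og(\sigma)\Og(\sigma')=\Og(\sigma\sigma')$. It also shows that $T^{-1}=\Og(1)$ if $T=\Og(1)$ and $\|T^{-1}\|$ is bounded. The ordinary symbol $O$ says nothing about derivatives. The letter $\theta$ denotes an arbitrarily small number in $(0,1/2)$, on which constants may depend.

\section{Preliminaries}

\subsection{Free resolvents}
Let $\Sigma=\{t\in\C\setminus\{0\}:0\le\arg t\le\pi/4\}$. For $\lam\in\Sigma$ let $R(\lam)$ be the convolution with $\Rg(\lam|x|)$, where
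\[
\Rg(t)=\frac1{16\pi t}\big(iH_1^{(1)}(t)+H_1^{(1)}(it)\big).
\]
Partial fractions and the formula for the Green function of $-\Delta$ show that $R(\lam)=(H_0-\lam^4)^{-1}$ when $\arg\lam>0$. The series of the Hankel function (\cite[\S10.8]{DLMF}) gives
\begin{equation}\label{series}
\begin{gathered}
\Rg(t)=\gamma_0-\frac{\log t}{8\pi^2}+\Eg(t),\qquad\Eg(t)=\alpha t^2+\Eg_1(t),\\
\Eg_1(t)=t^4(\gamma_1-\beta\log t)+\Eg_2(t).
\end{gathered}
\end{equation}
Here $\alpha=-i/(256\pi)$, $\beta=1/(1536\pi^2)$, the $\gamma_i$ are constants, and $\Eg_2(t)=t^6w_1(t)+t^8w_2(t)\log t$ with entire $w_1,w_2$. For large arguments (\cite[\S10.17]{DLMF}) all derivatives of $\Rg$ are $O(|t|^{-3/2})$ in $\Sigma$, and
\begin{equation}\label{large}
\Rg(t)=e^{it}t^{-3/2}\omega(t),\qquad|\omega^{(l)}(t)|\le C_lt^{-l}\quad(t\ge1/2).
\end{equation}
In particular $t\Rg'(t)$ is bounded in $\Sigma$. Thus, for $t,t'\in\Sigma$, $0<\delta\le1$ and $l\le3$,
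\begin{gather}
|\Rg(t)|\le C_\delta|t|^{-\delta},\qquad|\Rg(t)-\Rg(t')|\le C|\log t-\log t'|,\label{Rbound}\\
|(t\partial_t)^l\Eg|\le C|t|^2,\quad|(t\partial_t)^l\Eg_1|\le C|t|^{4-\theta},\quad|(t\partial_t)^l\Eg_2|\le C|t|^6.\label{Ebound}
\end{gather}
The last two estimates also hold for $l=4$.

Let $N$, $E(\lam)$, $E_1(\lam)$ be the convolutions with $-(8\pi^2)^{-1}\log|x|$, $\Eg(\lam|x|)$, $\Eg_1(\lam|x|)$. Then $\Delta^2Nf=f$ and
\begin{equation}\label{split}
R(\lam)f=g(\lam)\int f\,dx+Nf+E(\lam)f,\qquad g(\lam)=\gamma_0-\frac{\log\lam}{8\pi^2}.
\end{equation}

We work in the Banach space $X$ of continuous functions with finite norm $\sup_x\ax^{-4}|\psi(x)|$. Fix $0<\delta_0<\min(1,4-4/q)$. By H\"older's inequality,
\begin{equation}\label{kappa}
\kappa:=\sup_x\int(1+|x-y|^{-\delta_0})\ay^8|V(y)|\,dy<\infty.
\end{equation}
Note also that $V$ maps $X$ continuously into $L^1\cap L^q$, which is embedded in $H^{-2}$ by Sobolev's inequality.

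\begin{lemma}\label{lem:ops}
{\rm(1)} The operators $NV$ and $R(\lam)V$, $\lam\in\Sigma$, are compact in $X$. Moreover, $R(\lam)V$ is norm continuous on $\Sigma$ and $\|R(\lam)V\|\le C|\lam|^{-\delta_0}$.

{\rm(2)} In the operator norm of $X$, $R(\lam)V$ is of class $C^3$ for $\lam>0$, $E(\lam)V=\Og(\lam^2)$ and $E_1(\lam)V=\Og(\lam^{4-\theta})$.
\end{lemma}

\begin{proof}
By \eqref{kappa}, the images of the unit ball of $X$ under $NV$ and $R(\lam)V$ are bounded pointwise by $C\ax$ and $C|\lam|^{-\delta_0}$ respectively. They are equicontinuous by \eqref{Rbound}, \eqref{kappa} and the inequality
\[
|\log r-\log r'|\le\delta_0^{-1}|r-r'|^{\delta_0}(r^{-\delta_0}+r'^{-\delta_0}),\qquad r,r'>0.
\]
The Arzel\`a--Ascoli theorem gives compactness, and \eqref{Rbound} gives norm continuity. A kernel bounded by $\ax^4\ay^4$, composed with $V$, has norm at most $\kappa$. Hence (2) follows from \eqref{split} and \eqref{Ebound}; the bound on the fourth derivative of $\Eg_1$ ensures the $C^3$ property.
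\end{proof}

\subsection{Stationary representation formula}
From now on $H$ has no positive eigenvalues. For a continuous function $\phi:\R^4\setminus\{0\}\to X$, whose values we write as $\phi(y,\eta)$, and $u\in\Dg_*$, define
\begin{equation}\label{Omega}
\Omega(\phi)u=\frac1{(2\pi)^2}\int R(|\eta|)V\phi(\eta)\,\hat u(\eta)\,d\eta.
\end{equation}
The next lemma is standard stationary scattering theory (\cite{Ag,Ku}). We include the argument because of our choice of $X$.

\begin{lemma}\label{lem:stat}
For $\lam>0$ the operator $1+R(\lam)V$ is invertible in $X$. The $X$-valued function $\psi(\eta)=(1+R(|\eta|)V)^{-1}e_\eta$ is of class $C^3$ for $\eta\ne0$, and
\begin{equation}\label{stat}
W_-u=\frac1{(2\pi)^2}\int\psi(\eta)\hat u(\eta)\,d\eta=u-\Omega(\psi)u,\qquad u\in\Dg_*.
\end{equation}
\end{lemma}

\begin{proof}
For $\ep>0$ let $\zeta\in\Sigma$ satisfy $\zeta^4=\lam^4+i\ep$. Suppose $\ph+R(\lam)V\ph=0$ with $\ph\in X$, and put $f=V\ph$. As $\ep\to0$,
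\[
\int\frac{|\hat f(\xi)|^2\,d\xi}{|\xi|^4-\lam^4-i\ep}=\int\bar f\,R(\zeta)f\,dx\longrightarrow-\int V|\ph|^2dx\in\R.
\]
Taking imaginary parts shows that $\hat f=0$ on the sphere $|\xi|=\lam$. Since $\hat f$ is Lipschitz and $f\in H^{-2}$, the functions $R(\zeta)f$ remain bounded in $H^2$. Their limit $-\ph$ therefore belongs to $H^2$ and solves $H\ph=\lam^4\ph$, so $\ph=0$. By compactness, $1+R(\lam)V$ is invertible. The derivatives of $\eta\mapsto e_\eta$ of order at most four are bounded in $X$, so $\psi$ is $C^3$.

Now let $\lam=|\eta|$. For small $\ep$, the function $\psi_\ep(\eta)=(1+R(\zeta)V)^{-1}e_\eta$ exists on the support of $\hat u$ and tends to $\psi(\eta)$ in $X$ uniformly there. The difference $e_\eta-\psi_\ep=R(\zeta)V\psi_\ep$ lies in $H^2$ and satisfies $(H-\zeta^4)(e_\eta-\psi_\ep)=Ve_\eta$. Integrating by parts in $H^{-2}$, we get
\begin{align*}
\ep\int_0^\infty e^{-\ep t}e^{-itH}e^{itH_0}u\,dt
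&=u-i\int_0^\infty e^{-\ep t}e^{-itH}Ve^{itH_0}u\,dt\\
&=u-\frac1{(2\pi)^2}\int(H-|\eta|^4-i\ep)^{-1}Ve_\eta\,\hat u(\eta)\,d\eta\\
&=\frac1{(2\pi)^2}\int\psi_\ep(\eta)\hat u(\eta)\,d\eta.
\end{align*}
The left side tends to $W_-u$ as $\ep\to0$, and \eqref{stat} follows.
\end{proof}

\section{Integral operators}

\subsection{The operators $K_s$}
Let $z=1+i\ep$ with $0<\ep\le1$, and let $u^\circ(x)$ be the mean of $u$ over the sphere of radius $|x|$ about the origin. Define
\begin{equation}\label{K}
K_su(x)=\frac1{8\pi^2}\int_0^\infty\frac{t^{s+3}}{t^4-z}\,u^\circ(tx)\,dt.
\end{equation}

\begin{lemma}\label{lem:K}
Let $1<p<\infty$ and $0\le s<4/p$. Then $\|K_su\|_p\le C\|u\|_p$ with $C$ independent of $\ep$. If $u\in L^p$ and $\hat u$ is continuous with compact support in $\R^4\setminus\{0\}$, then
\begin{equation}\label{Khat}
\widehat{K_su}(\xi)=\frac1{(2\pi)^4}\int\frac{|\xi|^s|\eta|^{-s}}{|\xi|^4-z|\eta|^4}\,\hat u(\eta)\,d\eta.
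\end{equation}
\end{lemma}

\begin{proof}
Since $\|u^\circ(t\,\cdot)\|_p\le t^{-4/p}\|u\|_p$, the integral \eqref{K} converges absolutely in $L^p$. Its Fourier transform is
\[
\frac1{8\pi^2}\int_0^\infty\frac{t^{s-1}}{t^4-z}\,\hat u^\circ(\xi/t)\,dt.
\]
This is \eqref{Khat} in polar coordinates with $|\eta|=|\xi|/t$, because the unit sphere has area $2\pi^2$.

Write $\rho=|x|^4$ and $u^\circ(x)=h(\rho)$. On radial functions $dx=\frac{\pi^2}2d\rho$, and
\[
K_0u(x)=\frac1{32\pi^2}\int_0^\infty\frac{h(\sigma)\,d\sigma}{\sigma-\rho-i\ep\rho}.
\]
So (R) gives the bound for $s=0$. For general $s$, Minkowski's inequality and $|t^4-z|\ge|t^4-1|$ give
\[
\|(K_s-K_0)u\|_p\le\|u\|_p\int_0^\infty\frac{|t^s-1|}{|t^4-1|}\,t^{3-4/p}\,dt.
\]
The integral is finite since $p>1$ and $s<4/p$.
\end{proof}

\subsection{Two criteria for boundedness}

\begin{proposition}\label{prop:crit}
Let $1<p<\infty$ and let $\phi:\R^4\setminus\{0\}\to X$ be continuous. Each of the following conditions implies that $\Omega(\phi)$ is bounded in $L^p$.
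\begin{enumerate}
\item $\|\phi(y,\cdot)\|_{[p]}\le C\ay^4$ for all $y\in\R^4$.
\item $\phi(y,\eta)=c(\eta)\ph(y)$, where $\ph\in X$ and, for some $k\in\{1,2\}$ and $s\in[0,k]$,
\[
\int y^\nu V\ph\,dy=0\quad(|\nu|<k),\qquad\big\||\eta|^sc\big\|_{[p]}<\infty,\qquad sp<4.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\Omega_\ep(\phi)$ by \eqref{Omega} with $R(z^{1/4}|\eta|)$ in place of $R(|\eta|)$. By Lemma \ref{lem:ops}, $\Omega_\ep(\phi)u\to\Omega(\phi)u$ pointwise. By Fatou's lemma it suffices to bound $\Omega_\ep(\phi)$ uniformly in $\ep$.

(1) For $s=0$, formula \eqref{Khat} says that
\[
K_0u(x)=(2\pi)^{-2}\int\Rg(z^{1/4}|\eta||x|)\,\hat u(\eta)\,d\eta.
\]
Fubini's theorem, which applies by \eqref{Rbound} and \eqref{kappa}, gives
\begin{equation}\label{super}
\Omega_\ep(\phi)u(x)=\int V(y)\,\big(K_0\,\phi(y,D)u\big)(x-y)\,dy.
\end{equation}
Hence $\|\Omega_\ep(\phi)u\|_p\le C\|\ay^4V\|_1\|u\|_p$.

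(2) Put $f=V\ph$ and $\mu(\xi)=|\xi|^{-s}\hat f(\xi)$. By \eqref{super} and \eqref{Khat},
\[
\Omega_\ep(\phi)u=f*K_0\,c(D)u=(2\pi)^2\mu(D)\,K_s\,|D|^sc(D)u.
\]
It remains to see that $\|\mu\|_{[p]}<\infty$. The function $\hat f$ is $C^4$ and vanishes to order $k\ge s$ at the origin, so (M) applies to $\chi_{\le1}\mu$. The remaining part $\chi_{\ge1}\mu$ is the product of $\chi_{\ge1}|\xi|^{-s}$, to which (M) applies, and the Fourier transform of $f\in L^1$.
\end{proof}

\section{High energy estimate}

\begin{proposition}\label{prop:high}
For $1<p<\infty$ there is $\Lambda\ge1$ such that
\[
\sup_y\|\chi_{\ge\Lambda}\psi(y,\cdot)\|_{[p]}<\infty.
\]
\end{proposition}

\begin{proof}
Choose $0<\delta\le\delta_0$ with $3/2-\delta>3|1/p-1/2|$. Then $|\eta|^\delta\Rg(|\eta|)$ is an $L^p$ multiplier. Indeed, its product with $\chi_{\le1}$ is covered by \eqref{series} and (M), and its product with $\chi_{\ge1}$ by \eqref{large}, (P) and (M). By dilation invariance, for $r>0$,
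\[
\big\||\eta|^\delta\Rg(r|\eta|)\big\|_{[p]}=Cr^{-\delta},\qquad\big\||\eta|^{-\delta}\chi_{\ge\Lambda/2}\big\|_{[p]}=C\Lambda^{-\delta}.
\]
So $\mu_r(\eta)=\chi_{\ge\Lambda/2}(\eta)\Rg(r|\eta|)$ satisfies $\|\mu_r\|_{[p]}\le C_0(\Lambda r)^{-\delta}$.

If $\Lambda$ is large and $|\eta|\ge\Lambda$, the Neumann series for $\psi(\eta)$ converges in $X$ by Lemma \ref{lem:ops}, and $\mu_r(\eta)=\Rg(r|\eta|)$. Its $n$-th term, evaluated at $y_0$, is
\[
(-1)^n\int\prod_{j=1}^n\Big(\mu_{|y_{j-1}-y_j|}(\eta)V(y_j)\Big)\,e^{iy_n\eta}\,dy_1\cdots dy_n.
\]
Integrating over $y_n,\dots,y_1$ in this order and using \eqref{kappa}, we see that this expression has multiplier norm at most $(C_0\kappa\Lambda^{-\delta})^n$. These bounds are summable for large $\Lambda$.
\end{proof}

\section{Low energy estimate 1. Resonances}

On $Y=X\oplus\C$ define, for small $\lam>0$,
\[
\Ag(\ph,a)=\Big(\ph+NV\ph+a,\ \int V\ph\,dx\Big),\qquad
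\Bg(\lam)(\ph,a)=\Big(E(\lam)V\ph,\ -\frac a{g(\lam)}\Big).
\]
By \eqref{split}, the pair $\Psi(\eta)=(\psi(\eta),\,g(\lam)\int V\psi(\eta)\,dx)$, $\lam=|\eta|$, solves
\begin{equation}\label{LS}
(\Ag+\Bg(\lam))\Psi(\eta)=\mathbf e(\eta):=(e_\eta,0).
\end{equation}
Put $L=-\log\lam$. Lemma \ref{lem:ops} shows that $\Ag-1$ is compact and $\Bg=\Og(L^{-1})$; also $\mathbf e=\Og(1)$. Both $\Ag$ and $\Bg$ are symmetric with respect to the bounded bilinear form
\[
[(\ph,a),(\ph',a')]=\int V\ph\ph'\,dx+aa'.
\]

The next lemma contains Lemma \ref{lem:asym}, since $\Ker\Ag$ has finite dimension.

\begin{lemma}\label{lem:ker}
The map $(\ph,a)\mapsto\ph$ is a bijection from the real elements of $\Ker\Ag$ onto $\Ng_\infty$. For such an element put $f=V\ph$, $m=\int yf\,dy$ and $M=\int(y\otimes y)f\,dy$. Then $\int f\,dy=0$, and the expansion of Lemma \ref{lem:asym} holds with the same $a$ and with
\[
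\mathbf b=-\frac m{8\pi^2},\qquad A=\frac{(\tr M)I-2M}{16\pi^2}.
\]
In particular, $\mathbf b=0$ if and only if $m=0$, and $A=0$ if and only if $M=0$.
\end{lemma}

\begin{proof}
For $|x|\ge2$ we have
\[
\log|x-y|=\log|x|-\frac{x\cdot y}{|x|^2}+\frac{|x|^2|y|^2-2(x\cdot y)^2}{2|x|^4}+r(x,y),
\]
where $|r(x,y)|\le C|x|^{-3}\ay^4(1+|x-y|^{-\delta_0})$. For $|y|\le|x|/2$ this is Taylor's formula. For $|y|>|x|/2$ we estimate the terms separately, using
\[
\big|\log|x-y|-\log|x|\big|\le|y|/|x|+\delta_0^{-1}(|x|/|x-y|)^{\delta_0}.
\]
Hence, if $\ax^{-4}\ph\in L^\infty$ and $f=V\ph$, then \eqref{kappa} gives
\begin{equation}\label{Nf}
-Nf(x)=\frac{\log|x|}{8\pi^2}\int f\,dy+\frac{\mathbf b\cdot x}{|x|^2}+\frac{Ax\cdot x}{|x|^4}+O(|x|^{-3}).
\end{equation}

If $\Ag(\ph,a)=0$, then $\int f=0$ and $\ph=-a-Nf$. So $\ph$ is bounded, solves $\Delta^2\ph=-V\ph$ and has the stated expansion, which determines $a$. Conversely, let $\ph\in\Ng_\infty$. Then $\ph+Nf$ is biharmonic and grows at most logarithmically, so it is a constant $-a$. Thus $\ph\in X$, and \eqref{Nf} forces $\int f=0$. Finally, $A=0$ implies $\tr M=8\pi^2\tr A=0$, and then $M=0$.
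\end{proof}

As $\Ag$ commutes with complex conjugation, we can choose a real basis $\Phi_j=(\ph_j,a_j)$, $j\in J$, of $\Ker\Ag$ in the following way. Take a basis of the subspace $\{a=0,m=0,M=0\}$, indexed by $J_3$. Extend it successively to bases of $\{a=0,m=0\}$, of $\{a=0\}$ and of $\Ker\Ag$, adding index sets $J_2$, $J_1$ and $J_0$. Write $f_j,m_j,M_j$ for the quantities attached to $\ph_j$. By construction, each of the families
\begin{equation}\label{indep}
(a_j)_{j\in J_0},\qquad(m_j)_{j\in J_1},\qquad(M_j)_{j\in J_2},\qquad(\ph_j)_{j\in J_3}
\end{equation}
is linearly independent. The sets $J_0,J_1,J_2,J_3$ are non-empty exactly when there are s-wave resonances, p-wave resonances, d-wave resonances and zero energy eigenfunctions, respectively.

\section{Low energy estimate 2. Threshold analysis}

Put $h_j(\eta)=[\mathbf e(\eta),\Phi_j]=\int e^{iy\eta}f_j(y)\,dy$. The first row of the following table defines weights $\sigma_j(\lam)$. The other two rows are estimates.
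\begin{equation}\label{table}
\begin{array}{c|cccc}
 & j\in J_0 & j\in J_1 & j\in J_2 & j\in J_3\\ \hline
\sigma_j & L^{-1/2} & \lam & \lam^2L^{1/2} & \lam^2\\
h_j & \Og(\lam) & \Og(\lam) & \Og(\lam^2) & \Og(\lam^3)\\
\Bg\Phi_j & \Og(L^{-1}) & \Og(\lam^2) & \Og(\lam^2) & \Og(\lam^{4-\theta})
\end{array}
\end{equation}
The second row follows from Taylor's formula, since $h_j\in C^8$ and the corresponding moments of $f_j$ vanish. The third follows from Lemma \ref{lem:ops}\,(2) and $\int f_j=0$, which give
\begin{equation}\label{BPhi}
\Bg\Phi_j=\big(\alpha\lam^2(\tr M_j-2m_j\cdot x),\ -a_j/g\big)+\Og(\lam^{4-\theta}).
\end{equation}
In all four cases
\begin{equation}\label{small}
h_j=\Og(\sigma_j),\qquad\Bg\Phi_j=\Og(\sigma_jL^{-1/2}).
\end{equation}

\begin{lemma}\label{lem:T}
There is an invertible constant matrix $T$, block diagonal with respect to $J_0,\dots,J_3$, such that
\[
[\Bg\Phi_j,\Phi_k]=\sigma_j\sigma_k\big(T_{jk}+\Og(L^{-1/2})\big),\qquad j,k\in J.
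\]
\end{lemma}

\begin{proof}
We have $\ax^8f_j\in L^1$ and $\int f_j=0$. So \eqref{series} and \eqref{Ebound} give
\begin{equation}\label{form}
[\Bg\Phi_j,\Phi_k]=-\frac{a_ja_k}g-2\alpha\lam^2m_j\cdot m_k+\lam^4\big((\beta L+\gamma_1)Q_{jk}+\Gamma_{jk}\big)+\Og(\lam^6),
\end{equation}
where $Q_{jk}$ and $\Gamma_{jk}$ are the integrals of $f_j(x)f_k(y)$ against $|x-y|^4$ and $-\beta|x-y|^4\log|x-y|$ respectively. We divide the terms of \eqref{form} by $\sigma_j\sigma_k$.

The first term vanishes unless $j,k\in J_0$, and then it gives $-8\pi^2a_ja_k+\Og(L^{-1})$. The second vanishes unless $j,k\in J_0\cup J_1$. It gives $-2\alpha m_j\cdot m_k$ if $j,k\in J_1$, and $\Og(\lam L^{1/2})$ otherwise. The remainder gives $\Og(\lam^2)$.

If $j$ or $k$ belongs to $J_0\cup J_1$, then $\sigma_j\sigma_k\ge\lam^3$ and the third term gives $\Og(\lam L)$. If $j,k\in J_2\cup J_3$, then $m_j=m_k=0$, and expanding $|x-y|^4$ yields
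\[
Q_{jk}=2\tr M_j\tr M_k+4\tr(M_jM_k).
\]
This vanishes unless $j,k\in J_2$. So the third term gives $\beta Q_{jk}+\Og(L^{-1})$ if $j,k\in J_2$, it gives $\Gamma_{jk}$ if $j,k\in J_3$, and it gives $\Og(L^{-1/2})$ in the mixed cases.

We have obtained the stated formula, and the four blocks of $T$ are
\[
(-8\pi^2a_ja_k),\qquad(-2\alpha\,m_j\cdot m_k),\qquad(\beta Q_{jk}),\qquad(\Gamma_{jk}).
\]
To compute the last one, let $j,k\in J_3$. Then $\ph_j\in L^2$, $f_j=-\Delta^2\ph_j$ and $Nf_j=-\ph_j$. Take $\lam\in\Sigma$ with $\lam^4=-\tau<0$. By \eqref{split},
\[
E(\lam)f_j=R(\lam)f_j+\ph_j=\tau(\Delta^2+\tau)^{-1}\ph_j.
\]
Since \eqref{series} and \eqref{Ebound} hold throughout $\Sigma$,
\[
\Gamma_{jk}=\lim_{\tau\to0}\lam^{-4}\int f_k\,E(\lam)f_j\,dx
=\lim_{\tau\to0}\int\frac{|\xi|^4}{|\xi|^4+\tau}\,\hat\ph_j\overline{\hat\ph_k}\,d\xi=\int\ph_j\ph_k\,dx.
\]
Thus each block is a non-zero multiple of the Gram matrix of one of the families \eqref{indep} for a positive definite inner product. Hence $T$ is invertible.
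\end{proof}

\begin{proposition}\label{prop:low}
For small $\lam=|\eta|>0$ we have
\begin{equation}\label{decomp}
\Psi(\eta)=\Psi'(\eta)+\sum_{j\in J}c_j(\eta)\Phi_j,\qquad\Psi'=\Og(1),\quad c_j=\Og(1/\sigma_j).
\end{equation}
If $J_2=\emptyset$, then $c_j=\Og(\lam^{-1-\theta})$ for $j\in J_3$.
\end{proposition}

\begin{proof}
Let $P$ be a bounded projection of $Y$ onto $\Ker\Ag$. Define $c_j$ and $\Psi'$ by $P\Psi=\sum c_j\Phi_j$ and $\Psi'=(1-P)\Psi$. Since $\Ag-1$ is compact, $\Ag$ maps $\Ker P$ isomorphically onto a closed subspace of finite codimension. So there is a bounded operator $G_0$ with $G_0\Ag=1-P$. Applying $G_0$ to \eqref{LS}, we find for small $\lam$ that
\begin{equation}\label{Psiprime}
\Psi'=G\Big(\mathbf e-\sum_jc_j\Bg\Phi_j\Big),\qquad G:=(1+G_0\Bg)^{-1}G_0=\Og(1).
\end{equation}
Pairing \eqref{LS} with $\Phi_k$ and using the symmetry of $\Ag$ and $\Bg$, we get
\begin{equation}\label{pair}
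[\Psi,\Bg\Phi_k]=h_k.
\end{equation}
Substitution of \eqref{Psiprime} turns this into the finite system
\begin{equation}\label{system}
\sum_jF_{kj}c_j=h_k-[G\mathbf e,\Bg\Phi_k],\qquad F_{kj}=[\Phi_j-G\Bg\Phi_j,\Bg\Phi_k].
\end{equation}
By \eqref{small} and Lemma \ref{lem:T}, the right side of the system is $\Og(\sigma_k)$, and
\[
F_{kj}=\sigma_k\sigma_j\big(T_{kj}+\Og(L^{-1/2})\big).
\]
The matrix $T+\Og(L^{-1/2})$ has an inverse which is $\Og(1)$. Hence $\sigma_jc_j=\Og(1)$, and then \eqref{Psiprime} and \eqref{small} give $\Psi'=\Og(1)$.

Now let $J_2=\emptyset$ and $k\in J_3$. Since $\Bg\Phi_k=\Og(\lam^{4-\theta})$, both $F_{kj}$ and $[G\mathbf e,\Bg\Phi_k]$ are $\Og(\lam^{4-\theta})$. The $k$-th equation of \eqref{system} therefore reads
\begin{equation}\label{row}
\lam^4\sum_{j\in J_3}\big(\Gamma_{kj}+\Og(L^{-1/2})\big)c_j=h_k+\Og(\lam^{4-\theta})+\sum_{j\in J_0\cup J_1}\Og(\lam^{4-\theta}/\sigma_j).
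\end{equation}
The right side is $\Og(\lam^{3-\theta})$ and $(\Gamma_{kj})_{k,j\in J_3}$ is invertible. This proves the last assertion.
\end{proof}

\section{Proof of the theorems}

\subsection{Boundedness}
Fix $1<p<\infty$. Let $\Lambda$ be as in Proposition \ref{prop:high}, let $\psi'$ be the first component of $\Psi'$, and take $r>0$ so small that \eqref{decomp} holds for $|\eta|<3r$. Then
\[
\psi=\chi_{\ge\Lambda}\psi+\phi+\sum_{j\in J}\chi_{\le r}c_j\ph_j,\qquad\phi=(\chi_{\le\Lambda}-\chi_{\le r})\psi+\chi_{\le r}\psi'.
\]
The $X$-valued function $\phi$ is $C^3$ for $\eta\ne0$, vanishes for large $\eta$, and is $\Og(1)$. So (M) gives $\|\phi(y,\cdot)\|_{[p]}\le C\ay^4$. By Propositions \ref{prop:high} and \ref{prop:crit}\,(1), $\Omega(\chi_{\ge\Lambda}\psi+\phi)$ is bounded in $L^p$.

In view of \eqref{stat}, only the operators $\Omega(\chi_{\le r}c_j\ph_j)$ remain. We apply Proposition \ref{prop:crit}\,(2) with the following parameters. In each line $\lam^sc_j=\Og(1)$ by Proposition \ref{prop:low}, so $|\eta|^s\chi_{\le r}c_j$ is an $L^p$ multiplier by (M).
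\[
\begin{array}{l|c|c|c|l}
 & c_j & k & s & \text{bounded for}\\ \hline
j\in J_0 & \Og(L^{1/2}) & 1 & \theta & 1<p<\infty\\
j\in J_1 & \Og(\lam^{-1}) & 1 & 1 & 1<p<4\\
j\in J_2\cup J_3 & \Og(\lam^{-2}) & 2 & 2 & 1<p<2\\
j\in J_3,\ J_2=\emptyset & \Og(\lam^{-1-\theta}) & 2 & 1+\theta & 1<p<4
\end{array}
\]
Here $\theta$ is chosen small depending on $p$. Since $W_-$ is an isometry of $L^2$, all the boundedness statements of Theorem \ref{thm:main} follow.

For the last sentence of Theorem \ref{thm:sharp}, suppose that $J_1=J_2=\emptyset$ and that the third moments of all $f_k$, $k\in J_3$, vanish. Then $h_k=\Og(\lam^4)$, and \eqref{row} gives $c_j=\Og(\lam^{-2\theta})$ for $j\in J_3$. We may thus take $s=2\theta$ in the last line of the table, which covers every $1<p<\infty$.

\subsection{Unboundedness}
If $W_-$ is bounded in $L^\infty$, it is bounded in $L^p$ for all $2<p<\infty$ by interpolation. So it suffices to consider finite $p$.

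Suppose that $W_-$ is bounded in $L^p$, $2<p<\infty$, and let $v\in C_0^\infty(\R^4)$. There is $w\in L^{p/(p-1)}$ such that $\int vW_-u\,dx=\int wu\,dx$ for $u\in\Dg_*$. By \eqref{stat},
\[
\int\psi(x,\eta)v(x)\,dx=(2\pi)^2\hat w(-\eta)\quad\text{a.e.},
\]
and this function belongs to $L^p$ by the Hausdorff--Young inequality. The $\ph_j$ are linearly independent, so for each $j$ we can choose $v$ with $\int\ph_iv\,dx=\delta_{ij}$ for all $i$. Then \eqref{decomp} shows that
\begin{equation}\label{necessary}
c_j\ (j\in J)\ \text{ and }\ \|\Psi(\cdot)\|_Y\ \text{ belong to $L^p$ near }\eta=0.
\end{equation}

\emph{p-wave resonances.} Let $k\in J_1$. Then $h_k=im_k\cdot\eta+O(\lam^2)$ with $m_k\ne0$, whereas $|h_k|\le C\lam^2\|\Psi\|$ by \eqref{pair} and \eqref{table}. Hence $\|\Psi\|\ge C^{-1}\lam^{-1}$ for small $\eta$ in an open cone, and \eqref{necessary} forces $p<4$. This completes the proof of Theorem \ref{thm:main}. \qed

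\smallskip
\emph{d-wave resonances.} Let $k\in J_2$. By \eqref{pair} and \eqref{BPhi},
\[
-\tfrac12M_k\eta\cdot\eta+O(\lam^3)=h_k=\alpha\lam^2\tr M_k\int V\psi\,dx+O(\lam^{4-\theta})\|\Psi\|.
\]
The second component $g\int V\psi\,dx$ of $\Psi$ is $O(L^{1/2})$, by \eqref{decomp} and because $a_j=0$ for $j\notin J_0$. So $\int V\psi\,dx\to0$. As $M_k\ne0$, we get $\|\Psi\|\ge C^{-1}\lam^{\theta-2}$ for small $\eta$ in an open cone. This contradicts \eqref{necessary} once $(2-\theta)p\ge4$. Thus no $p>2$ is possible.

\smallskip
\emph{Eigenfunctions.} Suppose finally that $J_1=J_2=\emptyset$ and that some $f_k$, $k\in J_3$, has a non-zero third moment. Then $h_k$ is a non-zero cubic form up to $O(\lam^4)$, whereas \eqref{row} gives
\[
|h_k|\le C\lam^4\sum_{j\in J_3}|c_j|+C\lam^{4-2\theta}.
\]
Hence $\sum_{j\in J_3}|c_j|\ge C^{-1}\lam^{-1}$ for small $\eta$ in an open cone, and \eqref{necessary} forces $p<4$. Together with the case of p-wave resonances, this completes the proof of Theorem \ref{thm:sharp}. \qed

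\end{document}
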